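\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{note}[theorem]{Note}

\numberwithin{equation}{section}

\newcommand \Hom{{\mathrm {Hom}}}
\newcommand \ind{{\mathrm {ind}}}
\newcommand \res{{\mathrm {res}}}
\newcommand \al{{\alpha}}
\newcommand \be{{\beta}}
\newcommand \de{{\delta}}
\newcommand \ga{{\gamma}}
\newcommand \lm{{\lambda}}

\begin{document}

\title[Basic modules of McLain groups]{A short proof of the decomposition of basic modules of McLain groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} Szechtman, Herman and Izadi decomposed the basic modules of a
McLain group $M(\Lambda,\leq,R)$ into irreducible modules, with multiplicities,
when the ring $R$ is finite and $\Lambda$ is well-ordered by $\geq$. A short,
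self-contained proof of their theorem is given. It replaces Mackey theory,
ascendant subgroups and transfinite induction by an elimination of finitely many
eigenvectors, and it is valid for every totally ordered set $\Lambda$. The central
step, that a certain induction preserves irreducibility, holds for infinite
$R$ as well.
\end{abstract}

\maketitle

\section{Introduction}

The groups introduced by McLain \cite{M} in 1954 are infinite versions of the
unitriangular groups. Given a totally ordered set $(\Lambda,\leq)$ and a ring $R$
with $1\neq 0$, the McLain group $M=M(\Lambda,\leq,R)$ consists of the upper
unitriangular $\Lambda\times\Lambda$ matrices over $R$ with finitely many non-zero
entries off the diagonal. Our purpose is to give a simpler proof of the main
theorem of Szechtman, Herman and Izadi \cite{SHI}, which decomposes the basic
modules of $M$, and in doing so to remove its hypothesis on $\Lambda$.

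The problem comes from the complex characters of $U_n(q)$. Following work of Lehrer
\cite{L}, Andr\'e \cite{A} defined the basic characters of this group, which became
the supercharacters of Diaconis and Isaacs \cite{DI}. Andr\'e \cite[Theorem 2]{A3}
later used Hecke algebras to obtain the irreducible constituents of a basic
character by induction from an explicit subgroup. Andr\'e and Nicol\'as
\cite[Theorem 4.2]{AN} extended this to adjoint groups of finite radical rings.
Their proof, of which Marberg \cite[\S 3.1]{Ma} gives a brief account, counts
multiplicities in the regular character, and so needs the group to be finite.

For an infinite group, a module having only scalar endomorphisms may be reducible,
even over the complex field (see \cite[\S 3]{BG} for examples). The proof in
\cite{SHI} therefore has two stages. Intertwining numbers are first computed by
means of double cosets. Irreducibility is then carried, by Maschke's theorem and
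transfinite induction, along an ascending series of subgroups ending at $M$. A
well-order is needed to build this series. We know of no other proof in this setting.

We now describe the objects involved, in the notation of \cite{SHI}. Modules are left
modules over a field $F$ of any characteristic, and may be infinite dimensional. We
write $\ind_H^G X=FG\otimes_{FH}X$ and $(X,Y)_G=\dim_F\Hom_G(X,Y)$. The ring $R$ need not be
commutative. A homomorphism $R^+\to F^*$ is \emph{right primitive} if it is
non-trivial on $aR$ for every non-zero $a\in R$. Put
$\Phi=\{(\al,\be)\in\Lambda\times\Lambda\mid \al<\be\}$, and fix a \emph{basic} subset
$$
D=\{(\al_1,\be_1),\dots,(\al_m,\be_m)\}\subseteq\Phi,\quad m\geq 1,
$$
that is, one with at most one element in each row and each column. Fix also right
primitive homomorphisms $\lm_i=f(\al_i,\be_i):R^+\to F^*$. The \emph{basic module}
$$
V(D,f)=V(\al_1,\be_1,\lm_1)\otimes\cdots\otimes V(\al_m,\be_m,\lm_m)
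$$
is a tensor product of elementary modules, whose definition is recalled in
\S\ref{basic}. Let
\begin{align*}
\Gamma&=\Phi\setminus\{(\al_i,\ga)\mid 1\leq i\leq m,\ \al_i<\ga<\be_i\},\\
\Omega&=\{(\al_i,\al_j)\mid \al_i<\al_j<\be_i<\be_j\},\qquad \Gamma_1=\Gamma\cup\Omega,
\end{align*}
and let $H$ and $I$ consist of the elements of $M$ whose off-diagonal entries vanish
outside $\Gamma$ and $\Gamma_1$, respectively. We will check that these are
subgroups and that
$$
\lm(h)=\lm_1(h_{\al_1\be_1})\cdots\lm_m(h_{\al_m\be_m})
$$
is a linear character of $H$. Let $W$ be a 1-dimensional module affording $\lm$. An
$I$-module \emph{lies over} $W$ if its restriction to $H$ contains a copy of $W$, and
$F$ is a \emph{splitting field for $I$ over $\lm$} if $(Y,Y)_I=1$ whenever $Y$ is
irreducible and lies over $W$.

\begin{theorem}\label{main} Let $\Lambda$ be any totally ordered set and let $R$ be finite.

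(a) The $I$-module $\ind_H^I W$ is completely reducible, of length at most
$[I:H]=|R|^{|\Omega|}$. We have
$$
\ind_H^I W\cong m_1V_1\oplus\cdots\oplus m_tV_t,
$$
where $V_1,\dots,V_t$ represent all the distinct isomorphism classes of irreducible
$I$-modules lying over $W$, and
$$
(W,\res_H^I V_j)_H=\dim V_j=m_j(V_j,V_j)_I,\quad 1\leq j\leq t.
$$
In particular, $m_j=\dim V_j$ if $F$ is a splitting field for $I$ over $\lm$.

(b) The $M$-modules $\ind_I^M V_j$ are irreducible and pairwise non-isomorphic,
$$
V(D,f)\cong m_1\ind_I^M V_1\oplus\cdots\oplus m_t\ind_I^M V_t,
$$
and $(\ind_I^M V_j,V(D,f))_M=\dim V_j$ for $1\leq j\leq t$.
\end{theorem}

This contains \cite[Theorem 1.1]{SHI}, where $F$ is a splitting field and, in (b),
$\Lambda$ is well-ordered by $\geq$. It also contains the variant
\cite[Theorem 8.8]{SHI}, where $I$ is assumed to be strongly ascendant in $M$. Both
parts follow quickly once we know how induction from $I$ to $M$ behaves on
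\emph{$\lm$-modules}, by which we mean $I$-modules on which each $h\in H$ acts as the
scalar $\lm(h)$.

\begin{theorem}\label{induce} Let $\Lambda$ and $R$ be arbitrary, and let $X,Y$ be $\lm$-modules.

(a) Every $M$-submodule $U$ of $\ind_I^M X$ equals $\ind_I^M(U\cap X)$. In
particular, if $X$ is irreducible then so is $\ind_I^M X$.

(b) $\Hom_M(\ind_I^M X,\ind_I^M Y)\cong\Hom_I(X,Y)$.
\end{theorem}

After fixing conventions in \S\ref{mclain}, we make two observations. The first, in
\S\ref{basic}, is that $\Gamma$ and $\Gamma_1$ are each defined by a single
inequality, which makes the properties of $H$ and $I$ immediate. The second, in
\S\ref{prep}, is that given finitely many translates $g^{-1}X$ with $g\notin I$, there
is one element of $H$ that acts by a scalar on \emph{every} one of them and
distinguishes at least one of them from $X$. The components of a vector of
$\ind_I^M X$ outside $X$ can then be removed one at a time. Both theorems are deduced
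in \S\ref{decomp}. We assume only Schur's lemma and the formal properties of induced
modules, such as transitivity and Frobenius reciprocity.

Several ingredients are borrowed. The extremal choice in Lemma \ref{separate} is the
one made, for a single $g$, by Andr\'e \cite[Proposition 1]{A3} and in
\cite[Theorem 7.5(d)]{SHI}. What we add is that it can be made for a finite set at
once, and that this gives irreducibility directly. The rings $K\subseteq L\subseteq S$
of \S\ref{basic} play the role of the algebras
$\mathfrak k_\lm\subseteq\mathfrak l_\lm\subseteq\mathfrak s_\lm$ of
\cite[\S 3.1]{Ma}, which builds on \cite{DI} and \cite{AN}. Shortening a sum of
eigenvectors is the classical Dedekind--Artin argument for the independence of
characters. Beloshapka and Gorchinskiy \cite[\S 3.1]{BG}, among others, use a similar
shortening for modules induced from normal subgroups.

\section{McLain groups}\label{mclain}

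For $\Delta\subseteq\Phi$, let $J(\Delta)$ be the $R$-span of the matrix units
$e_{\al\be}$, $(\al,\be)\in\Delta$, and set $J=J(\Phi)$, so that $M=1+J$. An element of
$J$ is strictly upper triangular and involves finitely many indices, so it is nilpotent.

The set $\Delta$ is \emph{closed} if it is transitive as a relation. In that case
$J(\Delta)$ is a nil subring of $J$, and $M(\Delta)=1+J(\Delta)$ is a subgroup of $M$.
It is the pattern subgroup of \cite{SHI}, generated by all $1+re_{\al\be}$ with $r\in R$ and
$(\al,\be)\in\Delta$, since $1+x$ is the product of the
$1+x_{\al\be}e_{\al\be}$ taken with $\be$ non-increasing from left to right.

If $J(\Delta)$ is a right ideal of $J$ and $g\in M$, then $J(\Delta)$ is stable under right
multiplication by $g$ and $g^{-1}$, whence
\begin{equation}\label{coset}
M(\Delta)g=g+J(\Delta).
\end{equation}

\section{Basic modules}\label{basic}

\begin{notation} Set $\al_i^*=\be_i$ for $1\leq i\leq m$, and $\al^*=\al$ for all other
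$\al\in\Lambda$. Thus $\al\leq\al^*$, with strict inequality exactly when
$(\al,\al^*)\in D$. Let
$$
K=J(\Gamma\setminus D),\quad L=J(\Gamma),\quad S=J(\Gamma_1),
$$
so that $K\subseteq L\subseteq S$, $H=1+L$ and $I=1+S$. Define $\theta:J^+\to F^*$ by
$\theta(x)=\prod_i\lm_i(x_{\al_i\be_i})$. This homomorphism is trivial on $K$, and
$\lm(1+x)=\theta(x)$ for $x\in L$.
\end{notation}

For $(\al,\ga)\in\Phi$ we have
\begin{equation}\label{star}
\begin{aligned}
(\al,\ga)\in\Gamma\setminus D&\iff\al^*<\ga,\\
(\al,\ga)\in\Gamma&\iff\al^*\leq\ga,\\
(\al,\ga)\in\Gamma_1&\iff\al^*\leq\ga^*.
\end{aligned}
\end{equation}
The first two lines restate the definitions. For the third, note that
$\al<\ga<\al^*\leq\ga^*$ is equivalent to $(\al,\ga)\in\Omega$, as the $\be_i$ are distinct.

\begin{lemma}\label{groups} (a) $\Gamma$ and $\Gamma_1$ are closed, $LJ\subseteq K$ and
$SL\subseteq K$.

(b) $\lm$ is a linear character of $H$, and $[I:H]=|R|^{|\Omega|}$.

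(c) If $g\in M$, $x\in J$ and $gx\in L$, then $g(1+x)g^{-1}\in H$ and
$$\lm(g(1+x)g^{-1})=\theta(gx).$$

(d) $I$ normalizes $H$ and stabilizes $\lm$.
\end{lemma}

\begin{proof} (a) Both sets are closed by (\ref{star}). Let $\al<\ga<\de$. If
$(\al,\ga)\in\Gamma$ then $\al^*\leq\ga<\de$, so $LJ\subseteq K$. If
$(\al,\ga)\in\Gamma_1$ and $(\ga,\de)\in\Gamma$ then $\al^*\leq\ga^*\leq\de$. Here
$\al^*=\de$ would put both $(\al,\de)$ and $(\ga,\de)$ in $D$. Hence $\al^*<\de$, and
$SL\subseteq K$.

(b) For $x,y\in L$ we have $xy\in K$, so $\theta(x+y+xy)=\theta(x)\theta(y)$. As $L$ is a
right ideal, (\ref{coset}) gives $[I:H]=|S/L|=|R|^{|\Omega|}$.

(c) We have $gxg^{-1}-gx=gx(g^{-1}-1)\in LJ\subseteq K$.

(d) If $g\in I$ and $x\in L$ then $gx-x\in SL\subseteq K$. Apply (c).
\end{proof}

Let $H_i$ and $W_i$ be what $H$ and $W$ become when $D$ is replaced by
$\{(\al_i,\be_i)\}$. The \emph{elementary module} attached to $(\al_i,\be_i,\lm_i)$ is
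$$
V(\al_i,\be_i,\lm_i)=\ind_{H_i}^M W_i.
$$
In \cite{SHI} this construction is performed in the McLain group of the interval
$[\al_i,\be_i]$ of $\Lambda$, and the result is inflated to $M$ along the epimorphism
that deletes all other rows and columns. The two definitions agree, because the kernel
of this epimorphism lies in $H_i$ and acts trivially on $W_i$.

\begin{prop}[{\cite[Theorem 5.4]{SHI}}]\label{monomial} $V(D,f)\cong\ind_H^M W$.
\end{prop}

\begin{proof} The module $V(D,f)$ is the direct sum of the lines
$g_1^{-1}W_1\otimes\cdots\otimes g_m^{-1}W_m$, one for each tuple of cosets
$(H_1g_1,\dots,H_mg_m)$. By (\ref{coset}), $H_ig_i$ depends only on row $\al_i$ of $g_i$.
The $\al_i$ are distinct, so a single $g\in M$ satisfies $H_ig=H_ig_i$ for all $i$. Thus
$M$ permutes these lines transitively. The stabilizer of
$W_1\otimes\cdots\otimes W_m$ is $\bigcap_i H_i=H$, which acts on it via $\lm$.
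\end{proof}

\section{Preparation for the decomposition}\label{prep}

In this section, as in the last two, $R$ may be infinite.

\begin{lemma}\label{separate} Let $T$ be a finite non-empty subset of $M\setminus I$.
Then there exist $h\in H$ and $k\in T$ such that
$$
ghg^{-1}\in H\ \text{ for all } g\in T,\qquad \lm(h)=1,\qquad \lm(khk^{-1})\neq 1.
$$
\end{lemma}

\begin{proof} The pairs $(\al,\ga)\in\Phi\setminus\Gamma_1$ such that
$k_{\al\ga}\neq 0$ for some $k\in T$ form a finite non-empty set. Choose such
$(\al,\ga)$ and $k$ with $\be=\al^*$ as large as possible. By (\ref{star}),
$$
\al<\ga\leq\ga^*<\be,
$$
so $(\al,\be)=(\al_i,\be_i)$ for some $i$, and $(\ga,\be)\in\Gamma\setminus D$. As
$\lm_i$ is right primitive, there is $r\in R$ with $\lm_i(k_{\al\ga}r)\neq 1$. Put
$x=re_{\ga\be}\in K$ and $h=1+x$. Then $h\in H$ and $\lm(h)=1$.

Let $g\in T$. We claim that
$$
gx=\sum_{\rho\leq\ga} g_{\rho\ga}\,r\,e_{\rho\be}
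$$
lies in $L$. Indeed, if $\rho\leq\ga$ and $(\rho,\be)\notin\Gamma$ then
$\rho^*>\be>\ga^*$, so $(\rho,\ga)\in\Phi\setminus\Gamma_1$, and $g_{\rho\ga}=0$ by the
maximality of $\be$. Lemma \ref{groups}(c) now gives $ghg^{-1}\in H$ and, since
$(\al,\be)$ is the only element of $D$ in column $\be$,
$$
\lm(ghg^{-1})=\theta(gx)=\lm_i(g_{\al\ga}r).
$$
For $g=k$ this is not 1.
\end{proof}

\begin{notation} Extend $\lm$ to an algebra homomorphism $FH\to F$. For an $I$-module
$X$, identify $X$ with $1\otimes X$, so that $\ind_I^M X=\bigoplus_{gI\in M/I}gX$, and let
$\pi$ be the projection onto the summand $X$.
\end{notation}

\begin{lemma}\label{eliminate} Let $X$ be a $\lm$-module and let $v\in\ind_I^M X$. Then
there is $a\in FH$ such that $\lm(a)=1$ and $av=\pi(v)$.
\end{lemma}

\begin{proof} Write $v=\pi(v)+\sum_{g\in T}g^{-1}x_g$, where $T\subseteq M\setminus I$ is
finite and $x_g\in X$. We argue by induction on $|T|$, taking $a=1$ if $T$ is empty.
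Otherwise, let $h$ and $k$ be as in Lemma \ref{separate} and set $c_g=\lm(ghg^{-1})$ for
$g\in T$. Then $h$ fixes $\pi(v)$, while
$$
hg^{-1}x_g=g^{-1}(ghg^{-1})x_g=c_g\,g^{-1}x_g,\quad g\in T.
$$
Hence $b=(h-c_k)/(1-c_k)\in FH$ satisfies $\lm(b)=1$ and
$$
bv=\pi(v)+\sum_{g\in T\setminus\{k\}}\frac{c_g-c_k}{1-c_k}\,g^{-1}x_g.
$$
By induction, $a'bv=\pi(bv)=\pi(v)$ for some $a'\in FH$ with $\lm(a')=1$. Take $a=a'b$.
\end{proof}

\section{Decomposition of a basic module}\label{decomp}

\begin{proof}[Proof of Theorem \ref{induce}] (a) Write $v\in U$ as $\sum_g gx_g$, where
$x_g\in X$ and the $g$ lie in distinct left cosets of $I$. Since $g^{-1}v\in U$, Lemma
\ref{eliminate} gives $x_g=\pi(g^{-1}v)\in U\cap X$. Thus
$U\subseteq\ind_I^M(U\cap X)$, and the reverse inclusion is clear.

(b) Let $v$ be in the image of an $I$-homomorphism $X\to\ind_I^M Y$. Then $av=\lm(a)v$ for
all $a\in FH$, so $v=\pi(v)\in Y$ by Lemma \ref{eliminate}. Therefore
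$\Hom_I(X,\ind_I^M Y)=\Hom_I(X,Y)$, and Frobenius reciprocity completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] (a) Let $E=\ind_H^I W$. By Lemma
\ref{groups}(b) and (d), $E$ is a $\lm$-module of dimension $[I:H]=|R|^{|\Omega|}$. This
number is invertible in $F$. Otherwise $F$ has prime characteristic $p$ and $R^+$ has an
element $s$ of order $p$. For all $r\in R$ we then have $\lm_1(sr)^p=1$, hence
$\lm_1(sr)=1$, contrary to primitivity.

Maschke's averaging now applies. If $P$ is a linear projection of $E$ onto an
$I$-submodule and $g\in I$, then $gPg^{-1}$ depends only on $gH$, because $H$ acts by
scalars. The average of these maps over $I/H$ is an $I$-equivariant projection onto the
same submodule. Thus
$$
E\cong m_1V_1\oplus\cdots\oplus m_tV_t
$$
with pairwise non-isomorphic irreducible $V_j$ and all $m_j\geq 1$, and the length of $E$
is at most $\dim E=[I:H]$.

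For an irreducible $I$-module $Y$, Frobenius reciprocity reads
$(W,\res_H^I Y)_H=(E,Y)_I$. By Schur's lemma, $Y$ lies over $W$ if and only if it is
isomorphic to some $V_j$. Taking $Y=V_j$, which is a $\lm$-module, we get
$$
\dim V_j=(W,\res_H^I V_j)_H=(E,V_j)_I=m_j(V_j,V_j)_I.
$$

(b) By Proposition \ref{monomial} and transitivity of induction,
$$
V(D,f)\cong\ind_I^M E\cong m_1\ind_I^M V_1\oplus\cdots\oplus m_t\ind_I^M V_t.
$$
By Theorem \ref{induce}, the $\ind_I^M V_j$ are irreducible and pairwise non-isomorphic,
and
\[
(\ind_I^M V_j,V(D,f))_M=(V_j,E)_I=m_j(V_j,V_j)_I=\dim V_j.\qedhere
\]
\end{proof}

\begin{note} For arbitrary $R$, the module $E=\ind_H^I W$ is still a $\lm$-module, and
Theorem \ref{induce}(b) gives
$$(V(D,f),V(D,f))_M=(E,E)_I=(W,\res_H^I E)_H=[I:H].$$
This recovers \cite[Theorem 8.1]{SHI}.
\end{note}

\begin{note} The finiteness of $R$ cannot be omitted from Theorem \ref{main}. Let
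$\Lambda=\{1,2,3,4\}$ and $D=\{(1,3),(2,4)\}$. Then $I=H\rtimes B$, where
$B=1+Re_{12}$. Since $H$ acts by scalars, the $I$-submodules of $\ind_H^I W$ are those of
the regular $B$-module $FB$. If $R$ is infinite, $FB$ has no non-zero fixed vector, so its
augmentation ideal has no complement. Thus $\ind_H^I W$ is not completely reducible and,
by Theorem \ref{induce}(a), neither is $V(D,f)$.
\end{note}

\begin{thebibliography}{SHI}

\bibitem[A]{A} C.A.M. Andr\'e, \emph{Basic characters of the unitriangular group},
J. Algebra 175 (1995), 287--319.

\bibitem[A3]{A3} C.A.M. Andr\'e, \emph{Hecke algebras for the basic characters of the
unitriangular group}, Proc. Amer. Math. Soc. 132 (2004), 987--996.

\bibitem[AN]{AN} C.A.M. Andr\'e and A.P. Nicol\'as, \emph{Supercharacters of the adjoint
group of a finite radical ring}, J. Group Theory 11 (2008), 709--746.

\bibitem[BG]{BG} I. Beloshapka and S. Gorchinskiy, \emph{Irreducible representations of
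finitely generated nilpotent groups}, arXiv:1508.06808.

\bibitem[DI]{DI} P. Diaconis and I.M. Isaacs, \emph{Supercharacters and superclasses for
algebra groups}, Trans. Amer. Math. Soc. 360 (2008), 2359--2392.

\bibitem[L]{L} G.I. Lehrer, \emph{Discrete series and the unipotent subgroup},
Compositio Math. 28 (1974), 9--19.

\bibitem[Ma]{Ma} E. Marberg, \emph{Iterative character constructions for algebra groups},
arXiv:1012.2191.

\bibitem[M]{M} D.H. McLain, \emph{A characteristically-simple group}, Proc. Cambridge
Philos. Soc. 50 (1954), 641--642.

\bibitem[SHI]{SHI} F. Szechtman, A. Herman and M.A. Izadi, \emph{Representations of McLain
groups}, arXiv:1506.06184. Statement numbers refer to the arXiv version.

\end{thebibliography}

\end{document}
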